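# The multi-dimensional Matsumoto–Yor theorems for arbitrary drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gérard, Rapenne, Sabot and Zeng extended Lamperti's relation, the opposite drift theorem and the Matsumoto–Yor process to interacting diffusions on a weighted graph, for the drift 1/2 only. They asked about other drifts. We prove these results for every positive drift. In the presence of a boundary field, the opposite drift theorem and the Matsumoto–Yor intertwining hold even with a different drift at each vertex. We identify the interaction and bound it by ratios of Bessel functions. At drift 3/2 it is given by connection probabilities of random spanning forests. We also prove a Matsumoto–Yor independence property on every connected graph, together with its converse.

## 1. Introduction

### Previous results

Let $\rho$ be a Brownian motion with drift $-\mu<0$, and let $T(u)=\int_0^u e^{2\rho}$. The opposite drift theorem of Matsumoto and Yor [9] states that $\rho(u)-\log(1-T(u)/T(\infty))$ is a Brownian motion with drift $+\mu$, independent of $T(\infty)$. They also proved that $Te^{-\rho}$ is a diffusion in its own filtration [10].

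Sabot and Zeng [13] constructed interacting Brownian motions on a graph whose inverse hitting times follow the law of Sabot, Tarrès and Zeng [12, 7]. Using them, Gérard, Rapenne, Sabot and Zeng [4, Theorems 2.1–2.4] proved graph versions of Lamperti's relation, the opposite drift theorem, and the Matsumoto–Yor process with its intertwining. All of these require $\mu=1/2$. To my knowledge they are the best results in this setting. In [4, §2.4] two problems are left open:

1. Extend the opposite drift theorem to other drifts. The authors suggest that $\mu=3/2$ might be accessible through spanning forests.
2. Find a multi-dimensional form of the Matsumoto–Yor independence property and of its converse, the Letac–Wesołowski characterization [6].

Versions of the independence property are known on trees [8] and for random matrices [6, 5].

### What is new

Theorems 1–4 solve the first problem for all $\mu>0$, and reduce to [4, Theorems 2.1–2.4] at $\mu=1/2$. Theorems 1 and 4 go further and allow vertex-dependent drifts when the boundary field is nonzero. Theorem 5 gives an answer to the second problem on every connected graph, with zero boundary field and no density or moment assumptions.

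The obstacle noted in [4] is that the normalizing constant of the candidate law is not explicit for general $\mu$. We do not need its value, because the unnormalized measures transform exactly under the relevant flow (Lemma 7).

Mixing over the terminal value and then filtering is a known method: see [9, 1] in dimension one and [13, 4] on graphs. Any mixing law leads to some stochastic equation. The point here is that our family is closed under the dynamics, with the same flow of conductances as in [13], and that its drift can be identified.

## 2. Results

Vectors are identified with diagonal matrices, and operations on vectors are coordinatewise. We write $x_{-i}=(x_j)_{j\ne i}$. The law $\mathrm{GIG}(p,\alpha,\beta)$ has density proportional to $x^{p-1}e^{-(\alpha x+\beta/x)/2}$ on $(0,\infty)$, and $\mathrm{Ga}(p,\alpha)=\mathrm{GIG}(p,\alpha,0)$. The modified Bessel function of the second kind is $K_p$.

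### 2.1 The measures

Let $V$ be a finite set and $W$ a symmetric $V\times V$ matrix with nonnegative entries. Its graph has an edge $\{i,j\}$ when $W_{ij}>0$. Let $\theta\in(0,\infty)^V$, $\eta\in[0,\infty)^V$, $a\in\mathbb R$ and $\mu\in\mathbb R^V$. We always assume one of the following.

* **(P)** Every component of the graph contains a vertex with $\eta_i>0$. The parameters $a$ and $\mu$ are arbitrary.
* **(F)** The graph is connected, $\eta=0$, and $\mu_i=a>0$ for all $i$.

The parameters are *isotropic* if $\mu_i=a>0$ for all $i$. We then write $\mu$ for the common value.

For $k\in\mathbb R^V$ put $H=k-W$. Let $\mathcal C_W$ be the open convex set where $H$ is positive definite, and there put $G=H^{-1}$ and $\psi=G\eta$. Define

$$
m^{W,\eta}(dk)=\mathbf 1_{\mathcal C_W}(k)\,(\det H)^{a-1}\prod_i\psi_i^{\,a-\mu_i}\;e^{-\langle\eta,\psi\rangle/2}\,dk,
$$

$$
\nu^{W,\theta,\eta}(dk)=\frac{1}{N(W,\theta,\eta)}\,e^{-\frac12\sum_i\theta_i^2k_i}\,m^{W,\eta}(dk).
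$$

Here $N$ is the normalizing constant, which is finite by Lemma 6.

In the isotropic case the product is omitted and we also write $\nu_\mu$ and $N_\mu$. With $k=2\beta$, the measure $\nu_{1/2}$ is the law of [12, 7]. The measure $\nu_\mu$ is the candidate proposed in [4], once the sign of the determinant's exponent there is corrected to agree with $\mu=1/2$.

Set

$$
b_i(W,\theta,\eta)=\mu_i-\theta_i^2\int k_i\,d\nu^{W,\theta,\eta}=\mu_i+\theta_i\,\partial_{\theta_i}\log N. \tag{1}
$$

Let $\mathcal T_W$ be the set of $t\in[0,\infty)^V$ for which $Wt$ has spectral radius less than $1$. For such $t$ put

$$
W^{[t]}=(\mathrm{Id}-Wt)^{-1}W,\qquad \eta^{[t]}=(\mathrm{Id}-Wt)^{-1}\eta=\eta+W^{[t]}t\eta .
$$

The Neumann series shows that $W^{[t]}$ is symmetric, and that $W^{[t]}\ge W$ and $\eta^{[t]}\ge\eta$ entrywise. So (P) and (F) are preserved.

### 2.2 The opposite drift theorem

Let $B$ be a standard Brownian motion in $\mathbb R^V$. Consider the system

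$$
d\rho_i=dB_i+b_i\big(W^{[T]},e^{\rho},\eta^{[T]}\big)\,du,\qquad dT_i=e^{2\rho_i}\,du, \tag{2}
$$

with $\rho(0)=\log\theta$ and $T(0)=0$.

We compare it with an explicit process. Let $k\sim\nu^{W,\theta,\eta}$ be independent of a standard Brownian motion $B^*$ in $\mathbb R^V$, and put

$$
\begin{aligned}
\xi_i(u)&=\log\theta_i+B_i^*(u)+\mu_iu, & A_i(u)&=\int_0^ue^{2\xi_i(v)}dv,\\
\rho_i&=\xi_i-\log(1+k_iA_i), & T_i&=\frac{A_i}{1+k_iA_i}.
\end{aligned} \tag{3}
$$

For $\mathbf u\in[0,\infty)^V$ let $\mathcal F_{\mathbf u}=\sigma(\rho_i(v):v\le u_i,\ i\in V)$ and $\rho(\mathbf u)=(\rho_i(u_i))_i$, and similarly for $T$. A random vector $S$ is a *multi-stopping time* if $\{S\le\mathbf u\}\in\mathcal F_{\mathbf u}$ for all $\mathbf u$.

**Theorem 1.** Assume (P) or (F).

1. Equation (2) has a pathwise unique strong solution, which stays in $\mathbb R^V\times\mathcal T_W$ for all time. It has the law of the process (3). In particular $\rho_i(u)/u\to-|\mu_i|$ almost surely.

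2. Suppose all $\mu_i\ge0$. Then $1/T(\infty)\sim\nu^{W,\theta,\eta}$, and there is a standard Brownian motion $B^*$, independent of $T(\infty)$, such that
$$
\rho_i(u)=\log\theta_i+B_i^*(u)+\mu_iu+\log\frac{T_i(\infty)-T_i(u)}{T_i(\infty)} .
$$

3. Let $S$ be a finite multi-stopping time. Given $\mathcal F_S$, the process $(\rho_i(S_i+\cdot))_i$ has the law of the solution with parameters $(W^{[T(S)]},e^{\rho(S)},\eta^{[T(S)]})$ and the same $a,\mu$.

To describe the drift, let $\bar V=V$ in case (F), and $\bar V=V\cup\{o\}$ with a new vertex $o$ in case (P). The weights

$$
w_{ij}=W_{ij}\theta_i\theta_j,\qquad w_{io}=\eta_i\theta_i,\qquad w_{oo}=0
$$

make $\bar V$ a connected graph. Let $r_\mu=K_{\mu-1}/K_\mu$.

**Theorem 2.** In the isotropic case,

$$
b_i=-\mu-\sum_{j\in\bar V}w_{ij}\,c_{ij}. \tag{4}
$$

The coefficients $c_{ij}=c_{ji}$ depend only on $\mu$ and $w$, and $c_{ii}=1$. For an edge $\{i,j\}$ with $i\neq j$, they have the following properties.

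1. If $\mu\ge1/2$, then $r_\mu(w_{ij})\le c_{ij}\le1$. If $\mu\le 1/2$, both inequalities are reversed. If the edge is a bridge, then $c_{ij}=r_\mu(w_{ij})$.

2. If $\mu=3/2$, then $c_{ij}$ is the probability that $i$ and $j$ lie in the same tree of a random spanning forest $F$ of $\bar V$, chosen with probability proportional to $\prod_{e\in F}w_e$.

If $\mu-\frac12$ is a nonnegative integer, $b_i$ is a rational function of $(W,\theta,\eta)$.

In case (P) with $a=0$ and any $\mu\in\mathbb R^V$,

$$
b_i=-\mu_i-\sum_{j\in\bar V}w_{ij}\,\mathbb E[e^{s_i-s_j}], \tag{5}
$$

where $s_o=0$ and $s\in\mathbb R^V$ has density proportional to $\exp\big(-\sum_{\{i,j\}}w_{ij}\cosh(s_i-s_j)-\sum_i\mu_is_i\big)$.

Since $r_{1/2}=1$, we get $c\equiv1$ at $\mu=1/2$, and (2) is then exactly the equation of [4]. For one vertex with $W=\eta=0$ we get $b=-\mu$, and Theorem 1 is the theorem of [9].

### 2.3 Interacting Bessel processes

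For a continuous process $X$ in $[0,\infty)^V$, let $\tau_i$ be the first zero of $X_i$. At time $t$ write $I=\{i:\tau_i>t\}$ and $\mathbf t=(t\wedge\tau_i)_i$. Consider

$$
dX_i=\mathbf 1_{t<\tau_i}\left(dB_i+\frac{\frac12+b_i\big((W^{[\mathbf t]})_{II},\,X_I,\,(\eta^{[\mathbf t]})_I\big)}{X_i}\,dt\right),\qquad X(0)=\theta. \tag{6}
$$

Here $b$ is computed on the vertex set $I$, and solutions are required to satisfy $\mathbf t\in\mathcal T_W$. By (4), the drift is that of a Bessel process of index $-\mu$ plus an interaction term.

**Theorem 3.** In the isotropic case, (6) has a pathwise unique strong solution, and $1/\tau\sim\nu_\mu^{W,\theta,\eta}$. Given $\tau$, the $X_i$ are independent Bessel bridges of dimension $2+2\mu$ from $\theta_i$ to $0$ on $[0,\tau_i]$.

Let $T_i$ be the inverse of $t\mapsto\int_0^tX_i^{-2}$, and put $\rho_i=\log (X_i\circ T_i)$. Then $(\rho,T)$ has the law of the solution of (2).

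### 2.4 The Matsumoto–Yor process

Realize the solution of (2) by (3). Put $Z=Te^{-\rho}$, with natural filtration $(\mathcal Z_u)$.

Let $\widehat W$ be obtained from $W$ by attaching a new leaf $i'$ to each $i\in V$, with weight $1$. For $z\in(0,\infty)^V$, let $\widehat\nu_z$ be the measure of §2.1 on $V\sqcup V'$, with the same $a$ and with parameters

$$
\widehat W,\qquad\widehat\theta=(\theta,1/z),\qquad\widehat\eta=(\eta,0),\qquad\widehat\mu=(a\mathbf 1,\mu).
$$

**Theorem 4.** Assume (P) or (F).

1. The processes $Z_i$ and the vector $k$ are mutually independent. Each $Z_i$ is a diffusion in its own filtration, and for some Brownian motion $\widehat B_i$,
$$
dZ_i=Z_i\,d\widehat B_i+\Big[\big(\tfrac12-\mu_i\big)Z_i+\theta_i\frac{K_{\mu_i+1}}{K_{\mu_i}}\Big(\frac{\theta_i}{Z_i}\Big)\Big]du .
$$

2. For $u>0$, the conditional law of $(1/T(u),A(u))$ given $\mathcal Z_u$ is $\widehat\nu_{Z(u)}$. In particular $\mathcal Z_u\subsetneq\sigma(\rho(v):v\le u)$.

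3. Let $P_u$ and $Q_u$ be the semigroups of $(\rho,T)$ and $Z$. Let $\Lambda(z,\cdot)$ be the law of $(\log(t/z),t)$ when $1/t$ follows the $V$-marginal of $\widehat\nu_z$. Then $Q_u\Lambda=\Lambda P_u$.

For $a=\mu_i=1/2$, the $V$-marginal of $\widehat\nu_z$ is $\nu_{1/2}^{W,\theta,\eta+1/z}$ by [7, Proposition 4.2]. This is the formula of [4].

### 2.5 The independence property

**Theorem 5.** Let the graph of $W$ be connected, and let $k$ be any random vector with values in $\mathcal C_W$.

1. Suppose $|V|\ge2$ and $k$ is not almost surely constant. Then $G_{ii}$ is independent of $k_{-i}$ for every $i$ if and only if $k\sim\nu_\mu^{W,\theta,0}$ for some $\mu>0$ and some $\theta$.

2. Let $g\in(0,\infty)^V$ be a random vector independent of $k$, with no coordinate almost surely constant. Put
$$
U=(g+H)^{-1},\qquad M=g^{-1}-(g+H)^{-1},\qquad \Gamma_i=1/(M^{-1})_{ii}.
$$
The following are equivalent.

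   * (a) The $g_i$ are independent, and each $\Gamma_i$ is independent of $U$.
   * (b) Each $\Gamma_i$ is independent of $(U,g_{-i})$.
   * (c) For some $\mu>0$ and $\theta,\zeta\in(0,\infty)^V$, we have $k\sim\nu_\mu^{W,\theta,0}$ and $g\sim\bigotimes_i\mathrm{GIG}(-\mu,\theta_i^2,\zeta_i^2)$.

   In that case $\Gamma_i\sim\mathrm{Ga}(\mu,\zeta_i^2)$.

The independence is asserted for each $\Gamma_i$ separately, not for the vector $\Gamma$. For one vertex, part 2 is the Matsumoto–Yor property and its converse.

In case (F), the pair $k=1/T(\infty)$, $g=1/T(u)-1/T(\infty)$ satisfies (c) conditionally on $\mathcal Z_u$, with $\zeta=1/Z(u)$. This follows from (14) below.

## 3. Properties of the measures

We use a standard fact about M-matrices. For a symmetric matrix $H$ with nonpositive off-diagonal entries, the following are equivalent:

* $H$ is positive definite;
* $H^{-1}$ exists and is entrywise nonnegative;
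* $Hv$ has positive entries for some $v$ with positive entries.

In that case $(H^{-1})_{ij}>0$ exactly when $i$ and $j$ lie in the same component. In particular $\psi>0$ in case (P).

The changes of variables in the next lemma are those of [12, 7].

**Lemma 6.**

1. In case (P), put $\psi=\theta e^s$ and $s_o=0$. Under $\nu^{W,\theta,\eta}$, the vector $s$ has density proportional to
$$
D(s)^a\exp\Big(-\sum_{\{i,j\},\,i\ne j}w_{ij}\cosh(s_i-s_j)-\sum_i(a+\mu_i)s_i\Big), \tag{7}
$$
where $D(s)$ is the sum, over spanning trees of $\bar V$, of the product of $w_{ij}e^{s_i+s_j}$ over the edges. Moreover $\theta_i^2k_i=\sum_{j\in\bar V}w_{ij}e^{s_j-s_i}$.

2. In case (F), for each $r\in V$ the variable $\gamma_r=1/G_{rr}$ has law $\mathrm{Ga}(\mu,\theta_r^2)$ and is independent of $k_{-r}$. The law of $k_{-r}$ is $\nu_\mu$ on $V\setminus\{r\}$, with $W$ and $\theta$ restricted and with boundary field $\theta_rW_{\cdot r}$.

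3. $N$ is finite and smooth, up to the boundary, on $\{W'\ge W,\ \theta'>0,\ \eta'\ge\eta\}$, where $\eta'=0$ in case (F). On this set $b$ is locally Lipschitz, and $\nu$ has all moments and is weakly continuous in its parameters.

*Proof.* In case (P), the map $k\mapsto\psi$ is a bijection from $\mathcal C_W$ onto $(0,\infty)^V$, with inverse $k=(W\psi+\eta)/\psi$. Indeed, for this $k$ the matrix $\psi H\psi$ is the Laplacian with conductances $w_{ij}e^{s_i+s_j}$ and Dirichlet condition at $o$. It is positive definite, and its determinant is $D(s)$ by the matrix-tree theorem.

Differentiating $H\psi=\eta$ gives $H\,d\psi=-\psi\,dk$. Hence the Jacobian of $s\mapsto k$ has absolute value $\det H$. Substitution gives (7), and shows that $N$ is the integral of (7) multiplied by $e^{-\frac12\sum_iw_{ii}}\prod_i\theta_i^{-a-\mu_i}$.

Fix a spanning tree of $\bar V$ with positive weights. For every $s$, one of its edges has $|s_i-s_j|\ge\|s\|_\infty/|V|$. Locally uniformly in the parameters of part 3, the quantities $D$, $1/D$ and the parameter derivatives of $D$ are at most $Ce^{C\|s\|_\infty}$. So (7) and each of its parameter derivatives are bounded by

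$$
C\exp\big(C\|s\|_\infty-c\,e^{\|s\|_\infty/|V|}\big).
$$

This proves finiteness and smoothness in case (P).

In case (F), let $H'$ be $H$ with row and column $r$ removed. The Schur complement formula gives

$$
\gamma_r=k_r-W_{rr}-\langle W_{\cdot r},H'^{-1}W_{\cdot r}\rangle,\qquad \det H=\gamma_r\det H'. \tag{8}
$$

Also, $H$ is positive definite exactly when $H'$ is and $\gamma_r>0$. The map $k\mapsto(k_{-r},\gamma_r)$ has Jacobian $1$ and factorizes the density as claimed in part 2. It also reduces finiteness and smoothness to case (P).

The remaining claims follow from (1) and from the identity

$$
\int e^{-\langle\lambda,k\rangle/2}\,d\nu^{W,\theta,\eta}=\frac{N(W,\sqrt{\theta^2+\lambda},\eta)}{N(W,\theta,\eta)},\qquad \lambda>-\theta^2. \qquad\square
$$

The next lemma is the key step. Its matrix identities are essentially those of [13, Lemma 2]. What matters here is that the exponent $a$ cancels from the weight.

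**Lemma 7.** Let $t\in\mathcal T_W$, $\phi=1-tk$ and $k^{[t]}=k/\phi$. The map $k\mapsto k^{[t]}$ is a bijection from $\mathcal C_W\cap\{\phi>0\}$ onto $\mathcal C_{W^{[t]}}$. It sends the measure

$$
\mathbf 1_{\phi>0}\prod_i\phi_i^{-\mu_i-1}\;m^{W,\eta}(dk)
$$

to a constant multiple of $m^{W^{[t]},\eta^{[t]}}$.

*Proof.* Put $E=\mathrm{Id}-Wt$, so that $E^{-1}\ge\mathrm{Id}$ entrywise. Since $Ek-W\phi=H$,

$$
\widetilde H:=k^{[t]}-W^{[t]}=E^{-1}H\phi^{-1}.
$$

If $k\in\mathcal C_W$ and $\phi>0$, then $v=\phi H^{-1}\mathbf 1$ and $\widetilde Hv=E^{-1}\mathbf 1$ have positive entries. So $\widetilde H$ is positive definite.

Conversely, take $\tilde k\in\mathcal C_{W^{[t]}}$ and put $k=\tilde k/(1+t\tilde k)$. Then $\phi>0$, $k^{[t]}=\tilde k$, and $H^{-1}=\phi^{-1}\widetilde H^{-1}E^{-1}$ is entrywise nonnegative. So $k\in\mathcal C_W$.

Next,

$$
\det\widetilde H=\frac{\det H}{\det E\,\prod_i\phi_i},\qquad
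\widetilde\psi:=\widetilde H^{-1}\eta^{[t]}=\phi\psi,\qquad
dk^{[t]}=\prod_i\phi_i^{-2}\,dk .
$$

Since $k\psi=W\psi+\eta$, we also have $\phi\psi=E^{\top}\psi-t\eta$. Therefore

$$
\langle\eta^{[t]},\widetilde\psi\rangle=\langle\eta,\psi\rangle-\langle\eta^{[t]},t\eta\rangle ,
$$

and the last term does not depend on $k$. Substitute these four identities into $m^{W^{[t]},\eta^{[t]}}$. The total exponent of $\phi_i$ is

$$
-(a-1)+(a-\mu_i)-2=-\mu_i-1. \qquad\square
$$

## 4. Proof of Theorem 1

In (3), differentiation gives $T_i=\int_0^\cdot e^{2\rho_i}$. Also $1-k_iT_i=(1+k_iA_i)^{-1}$. Hence

$$
d\rho_i=dB_i^*+(\mu_i-q_i)\,du,\qquad q_i=\frac{k_ie^{2\rho_i}}{1-k_iT_i}. \tag{9}
$$

We need a one-dimensional absolute continuity relation, of the kind studied in [3].

**Lemma 8.** Consider one coordinate of (3), with $k>0$ deterministic. On $[0,u]$, the law of $\rho$ has the following density with respect to the law of $\xi$:

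$$
L(u)=\mathbf 1_{kT(u)<1}\,(1-kT(u))^{-\mu-1}\exp\big(\tfrac12\theta^2k-\tfrac12q(u)\big).
$$

Here $T$ and $q$ are viewed as functionals of the path.

*Proof.* Under the law of $\xi$, the coordinate process satisfies $d\rho=dB+\mu\,du$. While $kT<1$, Itô's formula gives

$$
dq=2q\,dB+\big(2(\mu+1)q+q^2\big)du,\qquad d\log(1-kT)=-q\,du .
$$

Thus $L(0)=1$ and $d\log L=-q\,dB-\frac12q^2du$.

Let $\sigma_n=\inf\{v:q(v)\ge n\}$. By Girsanov's theorem, after weighting by $L(u\wedge\sigma_n)$ the coordinate process solves (9) up to $u\wedge\sigma_n$. As an equation for $(\rho,T)$, (9) has locally Lipschitz coefficients on $\{kT<1\}$. Uniqueness therefore proves the claim on $\{\sigma_n>u\}$. These events increase to $\{kT(u)<1\}$, which has probability one for the process (3). $\square$

We also use the *innovation principle*. Suppose $Y=Y(0)+\mathcal M+\int h$, where $\mathcal M$ is a continuous martingale in some filtration, $h$ is progressive, and $\mathbb E\int_0^u|h|<\infty$ for all $u$. Let $\bar h(u)$ be a progressive version of $\mathbb E[h(u)\mid\mathcal F^Y_u]$. By Fubini's theorem, $Y-Y(0)-\int\bar h$ is a continuous $\mathcal F^Y$-martingale. It has the same brackets as $\mathcal M$.

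**Step 1: the conditional law of $k$.** Work with (3). Fix $\mathbf u$, and put $t=T(\mathbf u)$ and $x=e^{\rho(\mathbf u)}$. Since $k\in\mathcal C_W$, we have $1/k\in\mathcal T_W$ by the Perron–Frobenius theorem. Since $t<1/k$, also $t\in\mathcal T_W$.

The coordinates of $\rho$ are independent given $k$. By Lemma 8 and Bayes' formula, the law of $k$ given $\mathcal F_{\mathbf u}$ is proportional to

$$
\mathbf 1_{\phi>0}\prod_i\phi_i^{-\mu_i-1}\;e^{-\frac12\sum_ix_i^2k_i^{[t]}}\;m^{W,\eta}(dk).
$$

Lemma 7 now gives

$$
\mathrm{Law}\big(k^{[t]}\mid\mathcal F_{\mathbf u}\big)=\nu^{W^{[t]},\,x,\,\eta^{[t]}} . \tag{10}
$$

**Step 2: the equation.** Take $\mathbf u=(u,\dots,u)$. Since $q_i=x_i^2k_i^{[t]}$, equations (1) and (10) give

$$
\mathbb E[\mu_i-q_i(u)\mid\mathcal F_{\mathbf u}]=b_i(W^{[t]},x,\eta^{[t]}).
$$

The required integrability holds because

$$
\mathbb E\int_0^uq_i=\mathbb E\log(1+k_iA_i(u))\le\mathbb E[k_i]\,\mathbb E[A_i(u)]<\infty .
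$$

By the innovation principle and Lévy's characterization, (3) is a weak solution of (2) for all time. The coefficients of (2) are locally Lipschitz on $\mathbb R^V\times\mathcal T_W$ by Lemma 6. So pathwise uniqueness holds, and the Yamada–Watanabe theorem gives strong existence and uniqueness in law.

Since $\xi_i(u)/u\to\mu_i$, we have $u^{-1}\log(1+k_iA_i(u))\to2\max(\mu_i,0)$. This proves part 1.

If all $\mu_i\ge0$, then $A_i(\infty)=\infty$ for each $i$, so $T(\infty)=1/k$. Thus $k$ and $B^*$ are measurable functions of $\rho$, and part 2 restates (3).

**Step 3: the Markov property.** Put $\xi_i'(v)=\rho_i(u_i)+\xi_i(u_i+v)-\xi_i(u_i)$ and $A_i'=\int_0^\cdot e^{2\xi_i'}$. Then

$$
1+k_iA_i(u_i+v)=\big(1+k_iA_i(u_i)\big)\big(1+k_i^{[t]}A_i'(v)\big).
$$

Hence $\rho_i(u_i+v)=\xi_i'(v)-\log(1+k_i^{[t]}A_i'(v))$. The increments of $\xi'$ are independent of $(k,\mathcal F_{\mathbf u})$. Together with (10), this proves part 3 for deterministic $S$.

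For general $S$, apply this on each event $\{S^n=\mathbf u\}$, where $S^n=2^{-n}\lceil2^nS\rceil$, and let $n\to\infty$. The limit is justified because paths are continuous and, by Lemma 6, the law of (3) is weakly continuous in its parameters. $\square$

## 5. Proof of Theorem 2

Consider the isotropic case. By Lemma 6(2), a measure of type (P) is the $V$-marginal of a measure of type (F) on $\bar V$, with $\theta_o=1$ and $W_{io}=\eta_i$. After the scaling $k_i\mapsto\theta_i^2k_i$, we may therefore work under $\nu_\mu^{w,\mathbf 1,0}$ on $\bar V$. There $b_i=\mu-\mathbb E[k_i]$.

The identity $(HG)_{ii}=1$ reads

$$
k_i=\frac1{G_{ii}}+\sum_jw_{ij}\frac{G_{ij}}{G_{ii}} .
$$

By Lemma 6(2), $\mathbb E[1/G_{ii}]=2\mu$. This gives (4), with $c_{ij}=\mathbb E[G_{ij}/G_{ii}]$.

**Bounds.** Fix $i\ne j$ and put $J=\bar V\setminus\{i,j\}$. The $\{i,j\}$ block of $G$ is the inverse of the Schur complement

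$$
\begin{pmatrix}y_i&-\omega\\-\omega&y_j\end{pmatrix},\qquad
\omega=w_{ij}+w_{iJ}H_{JJ}^{-1}w_{Jj}. \tag{11}
$$

Here $\omega$, $y_i-k_i$ and $y_j-k_j$ are functions of $k_J$. We have $\omega>0$ by connectedness. Also $\omega\ge w_{ij}$, with equality for a bridge.

Given $k_J$, the density of $(y_i,y_j)$ is proportional to $(y_iy_j-\omega^2)^{\mu-1}e^{-(y_i+y_j)/2}$ on the set where (11) is positive definite. Integrating out $y_i$ gives $y_j\sim\mathrm{GIG}(\mu,1,\omega^2)$. Now $G_{ij}/G_{ii}=\omega/y_j$, and $\int_0^\infty y^{p-1}e^{-(y+\omega^2/y)/2}dy=2\omega^pK_p(\omega)$. Therefore

$$
c_{ij}=\mathbb E[r_\mu(\omega)]. \tag{12}
$$

This is symmetric in $i$ and $j$.

For $0\le\alpha\le\beta$, the ratio $K_\alpha(x)/K_\beta(x)$ is the mean of $f(s)=\cosh(\alpha s)/\cosh(\beta s)$ under the probability proportional to $e^{-x\cosh s}\cosh(\beta s)\,ds$ on $(0,\infty)$. The function $f$ is nonincreasing and at most $1$. So the ratio is at most $1$, and its derivative in $x$ equals $-\mathrm{Cov}(f,\cosh)\ge0$.

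Since $K_{-p}=K_p$, the function $r_\mu$ is nondecreasing and at most $1$ when $\mu\ge1/2$. It is nonincreasing and at least $1$ when $\mu\le1/2$. Part 1 follows from (12).

**Forests.** Let $\mu=3/2$. Apply Lemma 6(2) with $r=i$, and then Lemma 6(1) on $\bar V\setminus\{i\}$. We obtain $G_{ij}/G_{ii}=e^{s_j}$, where $s_i=0$ and $s$ has density proportional to

$$
\big(e^{-2\sum_ls_l}D(s)\big)^{3/2}\exp\Big(-\sum_{\{l,m\}}w_{lm}\cosh(s_l-s_m)\Big).
$$

Bauerschmidt, Crawford, Helmuth and Swan [2, Corollary 2.14] proved that the mean of $e^{s_j}$ under this law is the probability that $i$ and $j$ are connected in the random forest. This is part 2.

**Half-integers.** By [12] and [7, Theorem 2.2],

$$
N_{1/2}=(2\pi)^{|V|/2}\,e^{-\frac12\langle\theta,W\theta\rangle-\langle\eta,\theta\rangle}\prod_i\theta_i^{-1}.
$$

The operator $-\theta_i^{-1}\partial_{\theta_i}$ multiplies the integrand of $N$ by $k_i$. Hence

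$$
N_{n+1/2}=\big[\det\big(-\mathrm{diag}(\theta_i^{-1}\partial_{\theta_i})-W\big)\big]^n\,N_{1/2}.
$$

This is $N_{1/2}$ times a rational function, so $b_i$ is rational by (1).

**The case $a=0$.** The $s_i$-derivative of (7) integrates to zero, which gives $\sum_jw_{ij}\mathbb E\sinh(s_i-s_j)=-\mu_i$. Therefore

$$
\theta_i^2\,\mathbb E[k_i]=\sum_jw_{ij}\mathbb E[e^{s_j-s_i}]=2\mu_i+\sum_jw_{ij}\mathbb E[e^{s_i-s_j}].
$$

With (1), this is (5). $\square$

## 6. Proof of Theorem 3

**Construction.** Start from (3). By Lamperti's relation [11, Ch. XI], $e^{\xi_i}=R_i\circ A_i$. The $R_i$ are independent Bessel processes of dimension $2+2\mu$ started at $\theta_i$, and they are independent of $k$. Put $\tau=1/k$ and

$$
X_i(t)=(1-k_it)\,R_i\Big(\frac t{1-k_it}\Big)\quad(t<\tau_i),\qquad X_i(t)=0\quad(t\ge\tau_i).
$$

Then $X_i\circ T_i=e^{\rho_i}$ and $\int_0^{T_i(u)}X_i^{-2}=u$.

Given $k$, this is the standard representation of a Bessel bridge to $0$ [11, Ch. XI, §3]. For $t<\tau_i$, its density on $[0,t]$ with respect to the Bessel law is

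$$
(1-k_it)^{-\mu-1}\exp\Big(\frac{\theta_i^2k_i}2-\frac{X_i(t)^2}{2(\tau_i-t)}\Big).
$$

With independent Brownian motions $\beta_i$, it satisfies

$$
dX_i=d\beta_i+\Big(\frac{\mu+1/2}{X_i}-\frac{X_i}{\tau_i-t}\Big)dt,\qquad t<\tau_i . \tag{13}
$$

It remains to show that $X$ solves (6), and that the solution is unique.

**Filtering.** The path up to time $t$ reveals $I$, its complement $J$, and $k_J$. By the Schur complement formula, the law of $k_I$ given $k_J$ under $\nu_\mu^{W,\theta,\eta}$ is $\nu_\mu^{\check W,\theta_I,\check\eta}$, where

$$
\check W=W_{II}+W_{IJ}H_{JJ}^{-1}W_{JI},\qquad\check\eta=\eta_I+W_{IJ}H_{JJ}^{-1}\eta_J .
$$

Paths through $J$ become edges or boundary terms, so these parameters satisfy (P) or (F).

Apply Bayes' formula and Lemma 7 as in (10), noting that $k_i/(1-k_it)=(\tau_i-t)^{-1}$. Given $\mathcal F_t^X$, the vector $((\tau_i-t)^{-1})_{i\in I}$ has law $\nu_\mu$ with parameters $(\check W^{[t\mathbf 1]},X_I(t),\check\eta^{[t\mathbf 1]})$.

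By the Neumann series, $W^{[\mathbf t]}_{il}$ is a sum over walks from $i$ to $l$ with at least one step. Each step contributes its $W$-weight, and each interior visit to a vertex $j$ contributes $\mathbf t_j$. Cut the walks at their visits to $I$, and use $\mathbf t_J=1/k_J$. This gives $(W^{[\mathbf t]})_{II}=\check W^{[t\mathbf 1]}$. The same argument for walks ending at $o$ gives $(\eta^{[\mathbf t]})_I=\check\eta^{[t\mathbf 1]}$.

By (1), the conditional mean of the drift in (13) is therefore the drift in (6).

**Integrability.** Comparison with the Bessel process started at $0$ gives $\mathbb E[1/R_i(r)]\le Cr^{-1/2}$. Hence

$$
\mathbb E[1/X_i(s)\mid k]\le C\big(s^{-1/2}+(\tau_i-s)^{-1/2}\big),\qquad s<\tau_i .
$$

So $\mathbb E\int_0^{t\wedge\tau_i}ds/X_i\le4C\sqrt t$. Since $X_i\ge0$, equation (13) then shows that $\int_0^{t\wedge\tau_i}X_i(s)(\tau_i-s)^{-1}ds$ is integrable too.

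The innovation principle now yields continuous martingales with brackets $\delta_{ij}(t\wedge\tau_i)$. On an extension of the probability space they equal $B_i(t\wedge\tau_i)$ for a standard Brownian motion $B$. Thus $X$ is a weak solution of (6).

**Uniqueness.** For fixed $I$ the coefficients are locally Lipschitz. Two solutions driven by the same $B$ therefore agree until a coordinate vanishes, and at that time by continuity. Repeating this at most $|V|$ times gives pathwise uniqueness. The Yamada–Watanabe theorem completes the proof. $\square$

## 7. Proof of Theorem 4

We use the one-dimensional theorem of Matsumoto and Yor [10], also recalled in [4, §2.1]. It holds for every real drift. After scaling by $\theta_i$, it states that $A_ie^{-\xi_i}$ is the diffusion of part 1. It also states that, given the path of this diffusion up to time $u>0$, with endpoint $z_i$,

$$
A_i(u)\sim\mathrm{GIG}(\mu_i,z_i^{-2},\theta_i^2). \tag{14}
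$$

As in [4], formula (3) gives $Z_i=T_ie^{-\rho_i}=A_ie^{-\xi_i}$. This depends only on $B_i^*$, which proves part 1.

**Part 2.** Write a point of $\mathbb R^{V\sqcup V'}$ with $\ell>0$ as $(k+1/\ell,\ell)$. This change of variables has Jacobian $1$. The matrix

$$
\widehat H=\begin{pmatrix}k+1/\ell-W&-\mathrm{Id}\\-\mathrm{Id}&\ell\end{pmatrix}
$$

is positive definite exactly when $k\in\mathcal C_W$. Moreover $\det\widehat H=\det H\prod_i\ell_i$ and $\widehat H^{-1}\widehat\eta=(\psi,\psi/\ell)$. In the variables $(k,\ell)$, the measure $\widehat\nu_z$ is therefore proportional to

$$
\nu^{W,\theta,\eta}(dk)\,\prod_i\ell_i^{\mu_i-1}e^{-(\ell_i/z_i^2+\theta_i^2/\ell_i)/2}\,d\ell_i .
$$

By (14), this is the conditional law of $(k,A(u))$. Since $1/T=k+1/A$, the first claim of part 2 follows. The conditional law has a density, so $T(u)$ is not $\mathcal Z_u$-measurable.

**Part 3.** We first identify $P_u$. For $t\in\mathcal T_W$ and $s\in\mathcal T_{W^{[t]}}$,

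$$
\mathrm{Id}-W(t+s)=(\mathrm{Id}-Wt)(\mathrm{Id}-W^{[t]}s).
$$

The right side stays invertible when $s$ is replaced by $\lambda s$ with $0\le\lambda\le1$. So $t+s\in\mathcal T_W$, by continuity of the Perron eigenvalue. The same identity shows that flowing by $t$ and then by $s$ is flowing by $t+s$.

Hence the solution of (2) started at $(\rho_0,t)$ is $(\rho',t+T')$, where $(\rho',T')$ has the law of (3) with parameters $(W^{[t]},e^{\rho_0},\eta^{[t]})$. By Lemma 6, $P_u$ preserves bounded continuous functions. So does $\Lambda$, by the product form above. So does $Q_u$, which is a product of semigroups of conservative regular diffusions on $(0,\infty)$.

Let $f$ be bounded and continuous, and let $v>0$. Compute $\mathbb E[f(\rho(v+u),T(v+u))\mid\mathcal Z_v]$ in two ways. Conditioning first on $\mathcal Z_{v+u}$ gives $Q_u\Lambda f(Z(v))$. Conditioning first on the path of $\rho$ up to $v$ gives $\Lambda P_uf(Z(v))$. The law of $Z(v)$ has full support in $(0,\infty)^V$, so these two continuous functions coincide. $\square$

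## 8. Proof of Theorem 5

We use the following theorem [6, Theorem 4.1].

> **(LW)** Let $x,y$ be independent, positive and non-constant. Then $x+y$ and $1/x-1/(x+y)$ are independent if and only if $x\sim\mathrm{GIG}(-p,\alpha,\beta)$ and $y\sim\mathrm{Ga}(p,\alpha)$ for some $p,\alpha,\beta>0$. In that case $1/x-1/(x+y)\sim\mathrm{Ga}(p,\beta)$.

For the "only if" direction it suffices that one of $x,y$ be non-constant. Indeed, if one is constant, then $1/x-1/(x+y)$ is an injective function of $x+y$. Independence then forces both to be constant.

Write $\gamma_i=1/G_{ii}$. By (8), $\gamma_i-k_i$ is a function of $k_{-i}$.

### Part 1

The "if" direction is Lemma 6(2). Conversely, assume that $\gamma_i$ is independent of $k_{-i}$ for each $i$.

The map $k\mapsto(G_{ii})_i$ is the gradient of the strictly concave function $\log\det H$ on $\mathcal C_W$, so it is injective. Hence some $\gamma_i$ is non-constant. Fix this $i$ and any $j\ne i$, and condition on all coordinates other than $i$ and $j$. In the notation of (11), with $W$ in place of $w$,

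$$
\gamma_i=y_i-\omega^2/y_j,\qquad\gamma_j=y_j-\omega^2/y_i .
$$

Under this conditioning $\omega>0$ is fixed, and $\gamma_i,\gamma_j$ keep their laws. Moreover $\gamma_i$ is independent of $y_j$, and $\gamma_j$ is independent of $y_i$. With $x=\omega^2/y_j$,

$$
x+\gamma_i=y_i,\qquad\frac1x-\frac1{x+\gamma_i}=\frac{\gamma_j}{\omega^2}.
$$

By (LW), $\gamma_i$ and $\gamma_j$ have gamma laws with the same shape. Since $j$ was arbitrary, there are $\mu>0$ and $\theta$ such that $\gamma_l\sim\mathrm{Ga}(\mu,\theta_l^2)$ for all $l$.

The law $\pi$ of $k$ thus has the same one-coordinate conditional laws as $\nu=\nu_\mu^{W,\theta,0}$, and these have densities. Resampling the coordinates one after another preserves $\pi$, and the resulting kernel has a Lebesgue density. So $\pi$ has a density.

The density of $\nu$ is positive and continuous on $\mathcal C_W$. Hence $\pi=f\nu$ with $f$ locally integrable. Equality of the conditional laws means that, for each $l$, the function $f$ agrees almost everywhere with a function of $k_{-l}$. Its distributional gradient therefore vanishes on the connected open set $\mathcal C_W$. So $f$ is constant and $\pi=\nu$.

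### Part 2

Since $M=g^{-1}H(g+H)^{-1}$, we have $M^{-1}=g+gGg$. Consequently

$$
\Gamma_i=\frac1{g_i+g_i^2/\gamma_i}=\frac1{g_i}-\frac1{g_i+\gamma_i}. \tag{15}
$$

Also $\sigma(U)=\sigma(g+k)$, and hence

$$
\sigma(U,g_{-i})=\sigma(g_i+\gamma_i,\ g_{-i},\ k_{-i}). \tag{16}
$$

**(c) implies (a).** By Lemma 6(2), the variables $g_i$, $\gamma_i$ and $(g_{-i},k_{-i})$ are mutually independent, and $\gamma_i\sim\mathrm{Ga}(\mu,\theta_i^2)$. By (LW) and (15), $\Gamma_i$ has law $\mathrm{Ga}(\mu,\zeta_i^2)$ and is independent of the $\sigma$-field (16).

**(a) implies (b).** Let $f$ be bounded with $\mathbb Ef(\Gamma_i)=0$, and let $\lambda\in[0,\infty)^V$. Since $g_{-i}$ is independent of $(g_i,k)$,

$$
0=\mathbb E\big[f(\Gamma_i)e^{-\langle\lambda,g+k\rangle}\big]
=\mathbb E\big[f(\Gamma_i)e^{-\lambda_i(g_i+k_i)-\langle\lambda_{-i},k_{-i}\rangle}\big]\;\mathbb E\big[e^{-\langle\lambda_{-i},g_{-i}\rangle}\big].
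$$

By uniqueness of Laplace transforms, $\Gamma_i$ is independent of $(g_i+k_i,k_{-i})$. The vector $g_{-i}$ is independent of all these variables jointly, so (b) follows.

**(b) implies (c).** First, $\Gamma_i$ is non-constant. Otherwise (15) would make $g_i$ a function of $\gamma_i$. Being independent of $\gamma_i$, it would then be constant.

Condition on $(g_{-i},k_{-i})$. The variables $g_i$ and $\gamma_i$ remain independent. The conditional law of $g_i$ depends only on $g_{-i}$, and that of $\gamma_i$ only on $k_{-i}$. By (b) and (16), $\Gamma_i$ keeps its law and is independent of $g_i+\gamma_i$. So (LW) gives the conditional laws

$$
g_i\sim\mathrm{GIG}(-p_i,\alpha_i,\beta_i),\qquad\gamma_i\sim\mathrm{Ga}(p_i,\alpha_i),\qquad\Gamma_i\sim\mathrm{Ga}(p_i,\beta_i).
$$

The last law does not depend on the conditioning, so $p_i$ and $\beta_i$ are deterministic. The parameter $\alpha_i$ is almost surely both a function of $g_{-i}$ and a function of $k_{-i}$. These vectors are independent, so $\alpha_i$ is deterministic too.

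Thus each $g_i$ is independent of $g_{-i}$, so the $g_i$ are mutually independent. Also each $\gamma_i$ is non-constant and independent of $k_{-i}$. If $|V|=1$, this is already (c). Otherwise part 1 gives $k\sim\nu_\mu^{W,\theta,0}$, and Lemma 6(2) gives $p_i=\mu$ and $\alpha_i=\theta_i^2$. This is (c), with $\zeta_i^2=\beta_i$. $\square$

## References

1. F. Baudoin, *Further exponential generalization of Pitman's 2M−X theorem*, Electron. Commun. Probab. 7 (2002), 37–46.
2. R. Bauerschmidt, N. Crawford, T. Helmuth, A. Swan, *Random spanning forests and hyperbolic symmetry*, arXiv:1912.04854.
3. C. Donati-Martin, H. Matsumoto, M. Yor, *Some absolute continuity relationships for certain anticipative transformations of geometric Brownian motions*, Publ. RIMS 37 (2001), 295–326.
4. T. Gérard, V. Rapenne, C. Sabot, X. Zeng, *A multi-dimensional version of Lamperti's relation and the Matsumoto–Yor processes*, arXiv:2306.02158.
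5. G. Letac, M. Piccioni, J. Wesołowski, *GIG random matrices and a Yang–Baxter extension of the Matsumoto–Yor property*, arXiv:2602.12713.
6. G. Letac, J. Wesołowski, *An independence property for the product of GIG and gamma laws*, Ann. Probab. 28 (2000), 1371–1383.
7. G. Letac, J. Wesołowski, *Multivariate reciprocal inverse Gaussian distributions from the Sabot–Tarrès–Zeng integral*, arXiv:1709.04843.
8. H. Massam, J. Wesołowski, *The Matsumoto–Yor property on trees*, Bernoulli 10 (2004), 685–700.
9. H. Matsumoto, M. Yor, *A relationship between Brownian motions with opposite drifts via certain enlargements of the Brownian filtration*, Osaka J. Math. 38 (2001), 383–398.
10. H. Matsumoto, M. Yor, *An analogue of Pitman's 2M−X theorem for exponential Wiener functionals*, I and II, Nagoya Math. J. 159 (2000), 125–166, and 162 (2001), 65–86.
11. D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
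12. C. Sabot, P. Tarrès, X. Zeng, *The vertex reinforced jump process and a random Schrödinger operator on finite graphs*, Ann. Probab. 45 (2017).
13. C. Sabot, X. Zeng, *Hitting times of interacting drifted Brownian motions and the vertex reinforced jump process*, arXiv:1704.05394.
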